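\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\con}{\subseteq}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mixed Tsirelson spaces with infinitely many families]{A classification of mixed Tsirelson spaces with infinitely many families}
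\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mixed Tsirelson spaces $T[(\F_i,\theta_i)_{i\in I}]$ defined by finitely or infinitely many compact hereditary families, at least one of infinite Cantor--Bendixson index. We prove that any two of them are either totally incomparable or mutually saturated, and that all of them are quasiminimal. From the indices and the weights we compute an ordinal $\ga$ and two real numbers $\theta$ and $c$, and we show that $(\ga,\theta,c)$ is a complete invariant for mutual saturation whenever $c>0$. Finitely many families always give $c=1$, so this extends the classification of Lopez-Abad and Manoussakis. For $c=0$ we prove that there is no complete invariant consisting of real numbers which depend on the weights in a Borel way.
\end{abstract}

\maketitle

\section*{Introduction}

Tsirelson's space \cite{T}, in the form given to it by T.~Figiel and W.~B.~Johnson \cite{FJ}, is the simplest member of a class introduced by S.~A.~Argyros and I.~Deliyanni \cite{AD}. Given compact hereditary families $\F_i$ of finite sets of integers and weights $0<\theta_i<1$, the \emph{mixed Tsirelson space} $T[(\F_i,\theta_i)_{i\in I}]$ is the completion of $c_{00}$ under the norm satisfying
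\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup\Big\{\theta_i\sum_{l}\|E_lx\| : (E_l)\text{ is $\F_i$-admissible},\ i\in I\Big\}\Big\}.
\]
We call $\bF=(\F_i,\theta_i)_{i\in I}$ a \emph{system} if one of the Cantor--Bendixson indices $\iota_i=\iota(\F_i)$ is infinite, and either $I$ is finite or $I=\N$ and $\theta_i\to0$. Subspaces will always be closed and infinite dimensional. Two spaces are \emph{totally incomparable} if they have no isomorphic subspaces, and \emph{mutually saturated} if every subspace of either one has a further subspace which embeds in the other. A space is \emph{quasiminimal} if no two of its subspaces are totally incomparable.

J.~Lopez-Abad and A.~Manoussakis \cite{LM}, continuing the work in \cite{BP}, compared the spaces given by finite systems. Each of them is mutually saturated with exactly one of the spaces $T(\mc S_{\om^\alpha},\theta)$, where $\mc S_\xi$ is the Schreier family of order $\xi$, and the latter spaces are pairwise totally incomparable. Their paper ends with the problem of classifying the spaces given by infinite systems. The closest results that we know for these spaces are the following.

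a) A.~Manoussakis and A.~Pelczar \cite{MP} proved that $T[(\mc S_n,\theta_n)_n]$ is quasiminimal when $(\theta_n)$ is nonincreasing and supermultiplicative and $\theta_n/\theta^n$ decreases, where $\theta=\lim\theta_n^{1/n}$. They also proved quasiminimality of all the spaces $T[([\N]^{\le n},\theta_n)_n]$.

b) For spreading families, D.~H.~Leung and W.-K.~Tang \cite{LT} gave conditions under which every block subspace contains a copy of a subsequence of the basis. This property fails in many mixed Tsirelson spaces \cite{KLMT}.

c) The influence of $\theta_n/\theta^n$ on the subspaces of $T[(\mc S_n,\theta_n)_n]$ is studied in \cite{AO}. Particular spaces of this form are compared with Tsirelson's space in \cite[Example 5.12]{OTW} and \cite[Proposition 3.9]{OT}. Analogues for $\ell_p$, separating factors which increase to $1$ from factors bounded away from $1$, are in \cite[Section 2]{MP}.

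Here we treat arbitrary systems. Call the ordinals $\om^{\om^\alpha}$ \emph{principal}, and let $\Omega$ be the least principal ordinal greater than every $\iota_i$. If $\Omega=\ga^\om$ for a principal $\ga$, the system has \emph{successor type}. In this case let $n_i\ge0$ be least with $\iota_i<\ga^{n_i+1}$, and set
\[
\theta=\sup_{n_i\ge1}\theta_i^{1/n_i},\qquad
c^+=\inf_{1\le\de<\ga}\ \sup\Big\{\frac{\theta_i}{\theta^{n_i+1}}:\iota_i\ge\ga^{n_i}\de\Big\},
\]
where $\sup\emptyset=0$. Let $c^-=1$ if the supremum defining $\theta$ is attained, and $c^-=\limsup_i\theta_i/\theta^{n_i}$ otherwise. Finally put
\[
c=\max\{c^-,c^+\}.
\]
The remaining systems have \emph{limit type}, and for them we put $(\ga,\theta,c)=(\Omega,1,0)$. Primes will indicate the objects attached to a second system $\bF'$. Our main result also involves the \emph{flat} block sequences of Definition \ref{flat}.

\begin{theorem*}
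Let $\bF$ and $\bF'$ be systems. Every block subspace of $T[\bF]$ contains a flat sequence, and the following are equivalent.

\noindent (1) $T[\bF]$ and $T[\bF']$ are not totally incomparable.

\noindent (2) $T[\bF]$ and $T[\bF']$ are mutually saturated.

\noindent (3) For all flat sequences $(x_k)$ of $T[\bF]$ and $(x'_k)$ of $T[\bF']$ there is an infinite set $M$ such that $(x_k)_{k\in M}$ and $(x'_k)_{k\in M}$ are equivalent.

\noindent If $c'>0$, in particular if $\bF'$ is finite, they are also equivalent to

\noindent (4) $(\ga,\theta,c)=(\ga',\theta',c')$.
\end{theorem*}

A finite system has $c=1$, and for two finite systems (4) is the criterion of \cite{LM}. We obtain in addition that

\noindent (d) $T[\bF]$ is quasiminimal for every system $\bF$;

\noindent (e) $T[\bF]$ shares a subspace with a space given by a finite system if and only if $c=1$;

\noindent (f) every triple $(\om^{\om^\alpha},\theta,c)$ with $\alpha<\om_1$, $0<\theta<1$ and $0<c\le1/\theta$ occurs.

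For instance, the spaces $T[(\mc S_n,t2^{-n})_n]$, $0<t\le1$, are pairwise totally incomparable. The space $T[(\mc S_n\otimes[\N]^{\le n},2^{-n})_n]$ has $c=2$. Hence it is totally incomparable with Tsirelson's space, although each of its finite subsystems gives a space mutually saturated with Tsirelson's. When $c=c'=0$ we have the criterion (3) and some necessary numerical conditions, but no analogue of (4). Proposition \ref{nonsmooth} shows that no Borel analogue exists.

The proofs have three ingredients. The first is a formula for the effect of averaging on the asymptotic behavior of a block sequence. It produces the flat sequences and proves that (4) is necessary. Repeated averages are used in this way in \cite{AD,AO,OTW,MP}, and our formula is a version for arbitrary compact hereditary families. The second is a description of the norm on a flat sequence by finite trees of ordinal intervals, in which the families no longer appear. Here we borrow the covering nodes of a tree analysis from \cite{AD,LM}, the removal of small weights from \cite{LT,KLMT,MP}, and the splitting of a functional into boundedly many pieces from \cite{CJT,LM}. The third is a procedure which converts the trees of one system into trees of another one with the same invariants, at a bounded cost along every branch.

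Section 1 contains notation and two lemmas on families of finite sets. Averages and flat sequences are the subject of Section 2, and Section 3 contains the combinatorics of trees. In Section 4 we estimate the norm on flat sequences, give the incomparability criterion, and prove the classification.

\section{Basic facts}

All families are nonempty, compact and hereditary families of finite subsets of $\N$. A family is \emph{regular} if it is also spreading. Finite sets $E_1<\dots<E_d$ are \emph{$\F$-admissible} if some $\{m_1,\dots,m_d\}\in\F$ \emph{interpolates} them, that is, $m_1\le E_1<m_2\le\dots<m_d\le E_d$. The Cantor--Bendixson derivatives $\partial^\si\F$ are hereditary, and $\iota(\F)$ is the largest $\si$ with $\partial^\si\F\neq\emptyset$. This differs by at most one from the index in \cite{LM}, which does not affect $(\ga,\theta,c)$. A family of index $0$ is finite, and a family of positive index contains a singleton.

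As in \cite{LM}, $\F\otimes\mc G$ consists of the unions of successive sets $s_l\in\F$ with $\{\min s_l\}_l\in\mc G$. For regular families it is regular, of index $\iota(\F)\iota(\mc G)$. For $a\in c_{00}$ let
\[
\langle a\rangle_{\mc H}=\max_{s\in\mc H}\sum_{k\in s}|a_k|.
\]
We use the following form of Pt\'ak's lemma. It follows from \cite[Proposition 3.6]{OTW} and \cite[Theorem 1.1]{G}; see also \cite[Section 4.1]{LM}.

\begin{lemma}\label{ptak}
Let $\mc G,\mc H$ be regular families with $\iota(\mc H)<\iota(\mc G)=\om^\alpha$, $\alpha\ge1$. For all $\varepsilon>0$ and $m\in\N$ there is a probability vector $\mu\in c_{00}$ with $m<\supp\mu\in\mc G$ and $\langle\mu\rangle_{\mc H}<\varepsilon$.
\end{lemma}

Fix a system $\bF$ and put $X=T[\bF]$ and $\bar\theta=\max_i\theta_i$. The elements of $I$ are called \emph{labels}. The norm of $X$ is induced by the functionals $f$ having a \emph{tree analysis} $(f_v)$. This is a family indexed by a finite tree, with $f$ at the root, functionals $\pm e_n^*$ at the terminal nodes, and $f_v=\theta_{i(v)}\sum_uf_u$ at every other node $v$, where $u$ runs over the children of $v$ and the supports of these $f_u$ are $\F_{i(v)}$-admissible. Trees grow downwards, and $v\prec u$ means that $v$ is a proper ancestor of $u$.

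For $s\in\F_i$ let $r_i(s)=\max\{\si:s\in\partial^\si\F_i\}$. If $s\con[1,q]$ and $\si\le r_i(s)$, we call
\[
\R=\F_i[s,q,\si]=\{u\con(q,\infty):s\cup u\in\partial^\si\F_i\}
\]
a \emph{section}. There are countably many sections, and $\F_i=\F_i[\emptyset,0,0]$ is one of them. Since the condition $t\cap[1,q]=s$ is clopen,
\[
\si+\iota(\R)=r_i(s).
\]
A finite set $t$ cuts $\N$ into intervals, a new interval starting at each point of $t$. Let $|x|_t$ be the sum of $\|Ex\|$ over all these intervals $E$, including the initial one. Put
\[
\|x\|_\R=\sup\Big\{\sum_l\|E_lx\|:(E_l)\text{ is $\R$-admissible}\Big\},\qquad \|x\|^+_\R=\sup_{t\in\R}|x|_t .
\]
For a section of $\F_i$ we have $\|x\|_\R\le\|x\|/\theta_i$ and $\|x\|\le\|x\|_\R^+\le(1+1/\theta_i)\|x\|$.

All our lower estimates come from the next lemma. Intervals of ordinals are said to \emph{decrease} if each lies entirely below the preceding one.

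\begin{lemma}\label{pack}
Let $\R=\F_i[s,q,\si]$, let $q\le m_0<\dots<m_d$, and let $z_l$ be supported in $(m_{l-1},m_l]$. Suppose that $[\si_l,\si_l+\de_l)$, $1\le l\le d$, are decreasing nonempty subintervals of $[\si,r_i(s))$. Then
\[
\Big\|\sum_lz_l\Big\|_\R\ge\sum_l\min_{\R_l}\|z_l\|_{\R_l},
\]
where $\R_l$ runs over the finitely many sections $\F_i[t,m_{l-1},\si_l]$ of index at least $\de_l$.
\end{lemma}

\begin{proof}
Start with $t_0=s$. Suppose that $t_{l-1}\con[1,m_{l-1}]$ and $r_i(t_{l-1})\ge\si_l+\de_l$. Then $\R_l=\F_i[t_{l-1},m_{l-1},\si_l]$ has index at least $\de_l$. The value $\|z_l\|_{\R_l}$ is attained by subsets of $\supp z_l$ interpolated by some $u_l\in\R_l$. The set $t_l=t_{l-1}\cup u_l$ is contained in $[1,m_l]$ and $r_i(t_l)\ge\si_l$, so we can continue. At the end $u_1\cup\dots\cup u_d$ belongs to $\R$ and interpolates all the chosen sets.
\end{proof}

Let $\zeta$ be principal. The ordinals below $\zeta$ are closed under sums and products, and $\de\zeta=\zeta$ for $1\le\de<\zeta$. We define the quotient $[\rho]_j$ by $\rho=\zeta^j[\rho]_j+\tau$ with $\tau<\zeta^j$. Then $[\si+\rho]_j=[\si]_j+[\rho]_j$, and for fixed $\rho$ both $[\rho]_j$ and $\zeta^j[\rho]_j$ are eventually constant in $j$.

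If $\zeta\ge\ga$, let $n_i\ge0$ be least with $\iota_i<\zeta^{n_i+1}$, and put
\[
I(\de)=\{i:\iota_i\ge\zeta^{n_i}\de\}\qquad(1\le\de<\zeta).
\]
These sets decrease and have empty intersection, so
\begin{equation}\label{vanish}
\inf_\de\sup_{i\in I(\de)}\theta_i=0 .
\end{equation}
Unless another choice is indicated, $\zeta=\ga$.

Suppose that $\bF$ has successor type, and put $c_i=\theta_i/\theta^{n_i}\le1$. A \emph{word} $w$ is a nonempty finite sequence of labels with $n_i\ge1$. We write $n_w$ for the sum of the $n_i$ and $c_w$ for the product of the $c_i$ along $w$. Define
\[
b_n=\max\Big\{c^+,\sup_{n_w\ge n}c_w\Big\}\quad(n\ge1),\qquad b_n=1\quad(n\le0).
\]
Separating the first letter of a word gives
\begin{equation}\label{rec}
b_n=\max\Big\{c^+,\sup_{n_i\ge1}c_ib_{n-n_i}\Big\}\qquad(n\ge1).
\end{equation}
Moreover $\lim_n\sup_{n_w\ge n}c_w=c^-$. This is clear if some $c_i$ equals $1$. Otherwise, given a finite set of labels, a word with large $n_w$ has a letter outside that set or many letters in it, so the limit is at most $c^-$. One-letter words give the reverse inequality. Hence $(b_n)_{n\ge1}$ decreases to $c$.

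\section{Averages of block sequences}

In this section we measure how much can be gained by cutting the terms of a block sequence, and we compute how these measurements change under averaging. Fix a countable principal ordinal $\zeta$.

\begin{definition}\label{flat}
A bounded block sequence $\bx=(x_k)$ is \emph{stable} if $\nu(\bx)=\lim\|x_k\|$ exists, and $\lim\|x_k\|_\R$ and $\lim\|x_k\|^+_\R$ exist for every section $\R$. In this case we put
\begin{align*}
U_j(\bx)&=\sup\{\lim_k\|x_k\|^+_\R:\iota(\R)<\zeta^{j+1}\}&&(j\ge-1),\\
L_j(\bx)&=\inf\{\lim_k\|x_k\|_\R:\iota(\R)\ge\zeta^{j}\}&&(j\ge1),
\end{align*}
where $\R$ runs over sections and $\inf\emptyset=\infty$. We also put $L_0(\bx)=\nu(\bx)$; notice that $U_{-1}(\bx)=\nu(\bx)$. A stable sequence is \emph{flat} if, for $\zeta=\ga$, there are $a,A>0$ such that
\[
U_j(\bx)\le A\theta^{-j}\quad\text{and}\quad L_j(\bx)\ge a\theta^{-j}\qquad(j\ge0).
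\]
\end{definition}

Every bounded block sequence has a stable subsequence. Subsequences of a stable sequence have the same $U_j$ and $L_j$.

We need to keep track of the finitely many objects which are known before the $k$th term of a sequence is chosen. At most two systems occur at a time. Fix a countable principal ordinal $\Lambda>\max\{\zeta,\Omega,\Omega'\}$, and let $V$ be the disjoint union of $\Lambda$, $I$ and $I'$. A \emph{scale} is an increasing sequence $D=(D_k)$ of finite sets with union $V$ such that $D_k$ contains the ordinals $0$ and $k$. A \emph{rule} is a monotone map $\Phi$ on the finite subsets of $V$ with $E\con\Phi(E)$. We write $\Phi(D)$ for the scale $(\Phi(D_k))$. For a block sequence let $p_k=\min\supp x_k$, $q_k=\max\supp x_k$ and $q_0=0$.

\begin{definition}
A stable sequence $\bx$ is \emph{$(D,\Phi)$-sparse} if the following hold for every $k$.

\noindent (S1) $i\in D_k$ whenever $\theta_i\ge2^{-k}$, or $\theta_i\|x_l\|_1\ge2^{-l}$ for some $l<k$.

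\noindent (S2) If $i\in D_k$, $s\in\F_i$ and $s\con[1,q_{k-1}]$, then $[r_i(s)]_j$ and $\zeta^j[r_i(s)]_j$ are in $D_k$ for all $j\ge0$.

\noindent (S3) Let $\R=\F_i[s,q_{k-1},\si]$ with $i,\si\in\Phi(D_k)$. Then $\|x_k\|_\R$ and $\|x_k\|^+_\R$ are within $2^{-k}$ of the corresponding limits. If $\iota(\R)=0$, all members of $\R$ lie below $p_k$; otherwise $\R$ contains a singleton $\{m\}$ with $m\le p_k$. Also, $\|x_k\|$ is within $2^{-k}$ of $\nu(\bx)$.
\end{definition}

For every rule $\Phi$, a stable sequence has a subsequence which is $(D,\Phi)$-sparse for some scale $D$. Indeed, at stage $k$ add to $D_{k-1}$ the ordinals $0,k$ and the $k$th element of $V$, then the labels required by (S1), and then the ordinals required by (S2). Now (S3) is a finite list of conditions, satisfied by every sufficiently late term. Two stable sequences, one in $X$ and one in $X'=T[\bF']$, can be treated at once, with the same subsequence and the same scale.

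\begin{lemma}\label{cut}
Let $\bx$ be $(D,\Phi)$-sparse.

\noindent (a) Let $i\in D_k$, $t\in\F_i$, and put $\rho_l=r_i(t\cap[1,q_{l-1}])$ for every $l$. If $j\ge-1$ and $[\rho_{k+1}]_{j+1}=[\rho_k]_{j+1}$, then $|x_k|_t\le U_j(\bx)+2^{-k}$.

\noindent (b) With the same notation, if $l>k$ and $\rho_l=\rho_k$, then $t\cap[p_k,q_{l-1}]=\emptyset$.

\noindent (c) Let $\R=\F_i[s,q_{k-1},\si]$ with $i,\si\in\Phi(D_k)$ and $\iota(\R)\ge\zeta^j$, $j\ge0$. Then $\|x_k\|_\R\ge L_j(\bx)-2^{-k}$, and $\|z\|_\R\ge\|z\|$ for all $z\in c_{00}$ supported in $[p_k,\infty)$.
\end{lemma}

\begin{proof}
Let $s=t\cap[1,q_{k-1}]$. In (a), the set $t\cap(q_{k-1},q_k]$ belongs to $\F_i[s,q_{k-1},\zeta^{j+1}[\rho_k]_{j+1}]$, whose index is less than $\zeta^{j+1}$. In (b), the set $t\cap(q_{k-1},q_{l-1}]$ belongs to $\F_i[s,q_{k-1},\rho_k]$, whose index is $0$. By (S2), condition (S3) applies to both sections. Part (c) follows directly from (S3).
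\end{proof}

\begin{proposition}\label{average}
Every stable sequence $\bx$ has a stable convex block sequence $\by$ such that
\begin{equation}\label{shift}
U_{j+1}(\by)\le U_j(\bx)\quad(j\ge-1),\qquad L_{j+1}(\by)\ge L_j(\bx)\quad(j\ge0),
\end{equation}
and, if $\zeta\ge\ga$,
\begin{align}
U_0(\by)&\le\max\Big\{\sup_{n_i\ge1}\theta_iU_{n_i-1}(\bx),\ \inf_\de\sup_{i\in I(\de)}\theta_iU_{n_i}(\bx)\Big\},\label{up}\\
\nu(\by)&\ge\inf_\de\sup_{i\in I(\de)}\theta_iL_{n_i}(\bx).\label{low}
\end{align}
Given stable sequences in $X$ and in $X'$, the same convex coefficients can be used for both.
\end{proposition}

\begin{proof}
If $\zeta\ge\ga$, let $B_0\le\nu(\bx)$ be the right side of \eqref{low}. If $B_0>0$, choose for $\be<\zeta$ and $e\in\N$ a label $i=i(\be,e)\in I(\be+1)$ with $\theta_iL_{n_i}(\bx)>B_0-1/e$. Take a rule such that $\Phi(E)$ contains
\[
\si+\zeta^j\be,\qquad i(\be,e),\qquad \zeta^{n_{i(\be,e)}}\be',
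\]
whenever these are defined and the ordinals $\si,\be,\be'$ and integers $j,e$ lie in $E$. We may assume that $\bx$ is $(D,\Phi)$-sparse. Let $K=\sup\|x_k\|$.

For an interval $J\con\Lambda$, let $\mc A(J)$ consist of the sets $\{k_1<\dots<k_d\}$ for which there are $\be_1>\dots>\be_d$ with $\be_l\in J\cap D_{k_l}$. This family is hereditary and spreading. The sets which can follow a first element $k$ are the members of $\mc A(J\cap[0,\be))$ beyond $k$, where $\be=\max(J\cap D_k)$. By induction, $\mc A(J)$ is therefore compact and its index is the order type of $J$.

For a seminorm $N$ on $c_{00}$, let $d(N)$ be the infimum of the $b\ge0$ such that
\[
N(a)\le b\|a\|_1+C\langle a\rangle_{\mc H}\qquad(a\in c_{00})
\]
for some $C$ and some regular $\mc H$ of index less than $\zeta$. We apply this to
\[
N(a)=\Big\|\sum a_kx_k\Big\|,\qquad N_\R(a)=\Big\|\sum a_kx_k\Big\|_\R^+ .
\]
Countably many families $\mc H$ suffice to approach all the numbers $d(N_\R)$. Applying Lemma \ref{ptak} to their finite unions, we find successive probability vectors $\mu_m$ with supports in $\mc A([0,\zeta))$ such that $\limsup_mN_\R(\mu_m)\le d(N_\R)$ for every section $\R$. Let $\by$ be a stable subsequence of $(\sum_k\mu_m(k)x_k)_m$. All these choices can be made for two sequences at once.

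\emph{Lower estimates.} Let $\R=\F_i[s,q,\si]$ have index at least $\zeta^{j+1}$. Let $\be_1>\dots>\be_d$ witness that $\supp\mu_m=\{k_1<\dots<k_d\}$ is in $\mc A([0,\zeta))$. For large $m$ we have $i,\si,j\in D_{k_1}$ and $q\le q_{k_1-1}$. Apply Lemma \ref{pack} with $m_{l-1}=q_{k_l-1}$ and the intervals $[\si+\zeta^j\be_l,\si+\zeta^j(\be_l+1))$. Together with Lemma \ref{cut}(c) it gives
\[
\Big\|\sum_k\mu_m(k)x_k\Big\|_\R\ge L_j(\bx)-2^{-k_1}.
\]
This proves the second half of \eqref{shift}. The same argument applies to $\R=\F_i$ with $i=i(\be_1,k_1)$ and $j=n_i$, since the intervals then lie below $\zeta^{n_i}(\be_1+1)\le\iota_i$. Multiplying by $\theta_i$ we obtain \eqref{low}.

\emph{The first half of \eqref{shift}.} Given $t\in\F_i$ and $k_0$ with $i\in D_{k_0}$, define $\rho_k$ as in Lemma \ref{cut} and put
\[
S_j(t)=\{k\ge k_0:[\rho_{k+1}]_j<[\rho_k]_j\}.
\]
Along this set the ordinals $[\rho_k]_j\in D_k$ strictly decrease. Let $\R=\F_i[s,q,\si]$ have index less than $\zeta^{j+2}$, and fix $k_0$ with $i\in D_{k_0}$ and $q\le q_{k_0-1}$. For $u\in\R$ we get $S_{j+1}(s\cup u)\in\mc A(J)$, where $J$ is the closed interval from $[\si]_{j+1}$ to $[\si]_{j+1}+[\iota(\R)]_{j+1}$. Its order type is less than $\zeta$. For $k\ge k_0$ outside $S_{j+1}(s\cup u)$, Lemma \ref{cut}(a) gives $|x_k|_u\le U_j(\bx)+2^{-k}$. For every $k$ we have $|x_k|_u\le(1+1/\theta_i)K$. By the triangle inequality, $d(N_\R)\le U_j(\bx)$.

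\emph{Proof of \eqref{up}.} We first record an observation. Let $G$ run over the maximal intervals of $[k_0,\infty)\setminus S_0(t)$. By Lemma \ref{cut}(b), each vector $\sum_{k\in G}a_kx_k$ lies in a single interval determined by $t$. Every $G$ except possibly the first is immediately preceded by a point of $S_0(t)$. Hence, if $S_0(t)$ belongs to a regular family $\mc A$ and $N\le b\|\cdot\|_1+C\langle\cdot\rangle_{\mc H}$, then
\begin{equation}\label{blocks}
\Big|\sum_{k\ge k_0,\ k\notin S_0(t)}a_kx_k\Big|_t\le\sum_GN(Ga)\le b\|a\|_1+C\langle a\rangle_{\mc H}+C\langle a\rangle_{\mc H\otimes\mc A}.
\end{equation}
In particular $d(N_\R)\le d(N)$ whenever $\iota(\R)<\zeta$. So it suffices to fix $\de<\zeta$ and prove that $d(N)\le B$, where
\[
B=\max\Big\{\sup_{n_i\ge1}\theta_iU_{n_i-1}(\bx),\ \sup_{i\in I(\de)}\theta_iU_{n_i}(\bx)\Big\}.
\]

Let $z=\sum a_kx_k$ and $\mc A=\mc A([0,\de))$. Either $N(a)\le K\|a\|_\infty$, or $N(a)=\theta_i\sum_l\|E_lz\|$ for sets interpolated by some $t\in\F_i$. In the second case let $k_0$ be least with $i\in D_{k_0}$. The term $a_kx_k$ contributes at most $|a_k|\min\{K,\theta_i\|x_k\|_1\}$. By (S1), $\theta_i\|x_k\|_1<2^{-k}$ for $k<k_0-1$, so the indices $k<k_0$ contribute at most $(K+1)\|a\|_\infty$. For $k\ge k_0$ there are three cases.

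\noindent\textsc{Case 1.} $i\in I(\de)$. All the quotients $[\rho_k]_{n_i+1}$ vanish. By Lemma \ref{cut}(a), each $k$ contributes at most $(B+2^{-k})|a_k|$.

\noindent\textsc{Case 2.} $i\notin I(\de)$ and $n_i\ge1$. Then $S_{n_i}(t)\in\mc A$, so this set contributes at most $K\langle a\rangle_{\mc A}$. Each other $k$ contributes at most $(B+2^{-k})|a_k|$.

\noindent\textsc{Case 3.} $i\notin I(\de)$ and $n_i=0$. Then $S_0(t)\in\mc A$ contributes at most $K\langle a\rangle_{\mc A}$. The other indices contribute at most $\bar\theta$ times the right side of \eqref{blocks}.

These bounds do not depend on $i$ or $t$. Thus $d(N)\le\max\{B,\bar\theta d(N)\}$. Since $d(N)\le K$ and $\bar\theta<1$, we conclude that $d(N)\le B$.
\end{proof}

Starting from $\bx^0=\bx$, let $\bx^{n+1}$ be obtained from $\bx^n$ by Proposition \ref{average}, and put $\nu_n=\nu(\bx^n)$. The sequence $(\nu_n)$ is nonincreasing, and \eqref{shift} gives
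\begin{equation}\label{iter}
U_j(\bx^n)\le\nu_{n-j-1}\quad(j<n),\qquad L_j(\bx^n)\ge\nu_{n-j}\quad(j\le n).
\end{equation}
Since $\nu\ge\theta_iL_j$ whenever $\iota_i\ge\zeta^j$, we also have
\begin{equation}\label{growth}
\nu_{n+j}\ge\theta_i\nu_n\qquad\text{if }\iota_i\ge\zeta^j .
\end{equation}

\begin{corollary}\label{exact}
Let $\bF$ have successor type, and let $\zeta=\ga$.

\noindent (a) If $U_j(\bx)\le A\theta^{-j}$ for all $j\ge0$, then $U_j(\bx^n)\le A\theta^{n-j}b_{n-j}$ for all $j,n\ge0$.

\noindent (b) If $L_j(\bx)\ge a\theta^{-j}$ for all $j\ge0$, then $L_j(\bx^n)\ge a\theta^{n-j}b_{n-j}$ for all $j,n\ge0$.
\end{corollary}

\begin{proof}
We use induction on $n$. For $j\ge1$ the inductive step is \eqref{shift}. For $j=0$ observe that
\[
\inf_\de\sup_{i\in I(\de)}\theta_i\theta^{n-1-n_i}b_{n-1-n_i}=\theta^nc^+,
\]
because by \eqref{vanish} the labels with $n_i<n$ affect neither side. Now (a) follows from \eqref{up} and \eqref{rec}. For (b), \eqref{low} gives $\nu_n\ge a\theta^nc^+$. Also $\nu_n\ge\theta_iL_{n_i}(\bx^n)\ge a\theta^nc_ib_{n-n_i}$ when $n_i\ge1$, and \eqref{rec} applies again.
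\end{proof}

\subsection{Existence of flat sequences}
Since there are countably many sections, we may construct a stable sequence by choosing successive vectors which satisfy the required inequalities for larger and larger finite sets of sections, and then passing to a subsequence. We refer to this as diagonalization.

\begin{theorem}\label{exist}
Let $\bx$ and $\bx'$ be equivalent seminormalized block sequences of $X$ and $X'$. Then $\Omega=\Omega'$ and $\theta=\theta'$, and there are flat block sequences of $\bx$ and $\bx'$ formed with the same coefficients. In particular, every block subspace of $X$ contains a flat sequence.
\end{theorem}

\begin{proof}
We may assume that both sequences are stable. All operations will be performed on both with the same coefficients. Thus $\nu_n$ and $\nu'_n$ agree up to a factor independent of $n$.

Suppose that $\Omega<\Omega'$, and take $\zeta=\Omega$. In $X$ all $n_i$ vanish and $U_0(\bx^1)\le\nu_0$, so \eqref{up} and \eqref{vanish} give $\nu_2=0$. In $X'$ some index is at least $\zeta$, so $\nu_2'>0$ by \eqref{growth}. This contradiction and symmetry prove that $\Omega=\Omega'$.

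Assume that the systems have limit type. Given finitely many sections, choose a principal $\zeta<\Omega$ above their indices. In each system some index is at least $\zeta^\om$, so $\nu_n$ and $\nu_n'$ have positive limits by \eqref{growth}. For large $n$ we get $U_0(\bx^n)\le\nu_{n-1}\le2\nu_n$, and likewise in $X'$. A late term $z$ of $\bx^n$ therefore satisfies $\|z\|_\R^+\le3\|z\|$ for the given sections, and so does its companion in $X'$. Dividing both by $\|z\|$ and diagonalizing gives flat sequences.

Assume now that the type is successor, and take $\zeta=\ga$. By \eqref{growth},
\begin{equation}\label{root}
\liminf_n\nu_n^{1/n}\ge\theta .
\end{equation}
Given $J\in\N$, choose $0<\eta<\theta$ with $(\theta/\eta)^J\le2$. As $\nu_n\eta^{-n}\to\infty$, there is $n>J$ at which this sequence exceeds all its earlier terms. Then \eqref{iter} gives $U_j(\bx^n)\le2\theta^{-j-1}\nu_n$ for $j<J$. After normalizing and diagonalizing, we may therefore assume that $U_j(\bx)\le A\theta^{-j}$ for all $j\geq0$.

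Start the iteration again from this sequence. Corollary \ref{exact}(a) and \eqref{root} give $\nu_n^{1/n}\to\theta$. Applying \eqref{root} in $X'$ we get $\theta'\le\theta$, and by symmetry $\theta=\theta'$.

It remains to obtain upper and lower estimates together. Fix $J$ and $\lambda>1$ with $\lambda^{J+1}<2$. Put $W_N=\sum_{n=0}^N(\lambda/\theta)^n\nu_n$ and $W_{-1}=0$. Since $W_N^{1/N}\to\lambda$, there is $N>J$ with $4W_J\le W_N\le2W_{N-J-1}$. For $0\le j\le J+1$ we then have
\begin{equation}\label{smooth}
\frac1{W_N}\sum_{n=J+1}^N(\lambda/\theta)^n\nu_{n-j}
=(\lambda/\theta)^j\,\frac{W_{N-j}-W_{J-j}}{W_N}\in\big[\tfrac14\theta^{-j},\,2\theta^{-j}\big].
\end{equation}
Fix finitely many sections of index less than $\ga^{J+1}$. Choose successively $z_{J+1}<\dots<z_N$, with $z_n$ a sufficiently late term of $\bx^n$, and put
\[
z=\frac1{W_N}\sum_{n=J+1}^N(\lambda/\theta)^nz_n .
\]
Let $\R=\F_i[s,q,\si]$ be one of the fixed sections and let $0\le j\le J$. If $\iota(\R)<\ga^{j+1}$, we can ensure by \eqref{iter} that $\|z_n\|_\R^+\le2\nu_{n-j-1}$. Then $\|z\|^+_\R\le4\theta^{-j-1}$ by \eqref{smooth}.

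If $\iota(\R)\ge\ga^{j+1}$, apply Lemma \ref{pack} with the intervals $[\si+\ga^j(N-n),\si+\ga^j(N-n+1))$. The finitely many sections on which $z_n$ is tested are known before $z_n$ is chosen. By \eqref{iter} we can ensure that each of them gives at least $\nu_{n-j}/2$. Then $\|z\|_\R\ge\theta^{-j}/8$.

We include among the sections a fixed $\F_i$ of index at least $\ga$, so that $\|z\|\ge\theta_i/8$. The companion of $z$ in $X'$ satisfies the same estimates with other constants, also independent of $J$. Diagonalization finishes the proof.
\end{proof}

\section{Combinatorial aspects of trees of ordinals}

We now introduce the trees which describe the norm on a flat sequence. Only the indices and the weights of the families play a role in this section.

\begin{definition}
A \emph{cell of order} $j\ge0$ is an interval $[\ga^j\be,\ga^j(\be+1))$. Thus the cells of order $0$ are the singletons. A \emph{scheme with sizes} $(\xi_i)_{i\in I}$ is a finite ordered tree, whose root is not a leaf, with the following structure.

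\noindent (i) The leaves are positive integers, increasing from left to right.

\noindent (ii) Each inner node $v$ has a label $i(v)\in I$.

\noindent (iii) Each node other than the root has a cell, which is of order $0$ if the node is inner. The cells of the children of $v$ lie in $[0,\xi_{i(v)})$ and decrease from left to right.

If $\xi_i=\iota_i$ for all $i$, we speak of an \emph{$\bF$-scheme}. The \emph{coefficient} of a leaf $k$ whose cell has order $j$ is
\[
g(k)=\theta^{-j}\prod_{v\prec k}\theta_{i(v)} .
\]
The \emph{record} of $k$ is the list of labels and cells on the branch from the root to $k$. A scheme is \emph{$D$-bounded} if, for each leaf $k$, the set $D_k$ contains the length of this branch, its labels, and the orders and left endpoints of its cells.
\end{definition}

A \emph{transformation} is a map from one class of schemes to another which keeps the leaves and has the following two properties.

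\noindent (T1) The new record of a leaf $k$ depends only on the leaves $l\le k$ and their old records.

\noindent (T2) Each old coefficient is at most $C$ times the new one, with $C$ independent of the scheme.

Transformations can be composed. In a $\Phi(D)$-bounded scheme, the data in (T1) range over a finite set determined by $D_k$. Hence, given a transformation and a rule $\Phi$, there is a rule $\Psi$ such that, for every scale $D$,
\begin{equation}\label{control}
\text{$\Phi(D)$-bounded schemes are sent to $\Psi(D)$-bounded schemes.}
\end{equation}

Let $h(\rho)$ be the ordinal obtained by multiplying every coefficient in the Cantor normal form of $\rho$ by $4$. The map $h$ is strictly increasing and $h(\rho+1)=h(\rho)+4$. Our upper estimate will produce schemes with sizes $h(\iota_i)+3$, and the first task is to remove this excess.

\begin{lemma}\label{reduce}
There is a transformation from the schemes with sizes $h(\iota_i)+3$ to the $\bF$-schemes. In the successor type, its values use only labels with $n_i\ge1$.
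\end{lemma}

\begin{proof}
Let $\ga_*=\ga$ in the successor type and $\ga_*=\om$ in the limit type. Call a label, and a node carrying it, \emph{small} if $\iota_i<\ga_*$. Fix a label $*$ which is not small. If $i$ is not small, let $\kappa_i$ be the leading term $\om^em$ of the normal form of $\iota_i$. Then $h(\iota_i)+3\le\kappa_i5$, and $\de\kappa_i=\kappa_i$ for $1\le\de<\ga_*$. Small labels have sizes below $\ga_*$. Cells of positive order occur only in the successor type, and their parents are not small.

\emph{Removing small labels.} Add a new root labelled $*$, and give the old root the cell $\{0\}$. Proceed downwards. At a small node $v$, form the product of the weights of $v$ and of the consecutive erased nodes immediately above it. Erase $v$ if this product exceeds $\theta_*$, and otherwise relabel $v$ by $*$. Attach every surviving node to its nearest surviving ancestor. Apart from the factor $\theta_*$ of the new root, no coefficient decreases.

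Erased nodes have weights greater than $\theta_*$, so their sizes are bounded by a fixed $\de$ with $1\le\de<\ga_*$. Chains of erased nodes have length less than a fixed $\ell$. Consider a path from a surviving node to the next one, and let $\{\si_1\},\dots,\{\si_e\}$, $e\le\ell$, be the cells after its starting node. Give its last node the cell
\[
\{\de^{\ell-1}\si_1+\dots+\de^{\ell-e}\si_e\}.
\]
Keep the cells of positive order, whose endpoints are fixed by left multiplication by $\de^{\ell-1}$. The order of cells is preserved. We obtain a scheme with sizes $\kappa_i5$ and no small labels.

\emph{Removing the factor $5$.} Replace every inner node $v$ by five copies $v^4,\dots,v^0$. If $v$ had the cell $\{\si\}$, give $v^e$ the cell $\{5\si+e\}$. A leaf with cell $\{\si\}$ receives $\{5\si\}$, and cells of positive order are kept. For $i=i(v)$, the cells arising from the children of $v$ lie below $5\kappa_i5=\kappa_i5$. Attach to $v^e$ the nodes whose cells lie in $[\kappa_ie,\kappa_i(e+1))$, and translate these cells to $[0,\kappa_i)$. This is possible because, if a cell of order $j$ occurs, then $\kappa_i$ has the form $\ga^j\be$. Delete the copies with no leaves below them. Finally, put the copies of the root under a new root labelled $*$, giving the $e$th copy the cell $\{e\}$.

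Since $\kappa_i\le\iota_i$, the result is an $\bF$-scheme. Each new record depends only on the corresponding old one, and (T2) holds with $C=\theta_*^{-2}$.
\end{proof}

\subsection{Passing from one system to another}
The next result explains why a positive $c$ is the only further invariant. After a scheme is written in base $\ga$, each operation contributes a correction to the basic factor $\theta$ per level. We replace these corrections by others which are close to $c$.

\begin{proposition}\label{convert}
Suppose that $(\ga,\theta,c)=(\ga',\theta',c')$ and $c>0$. There is a transformation from the $\bF$-schemes using only labels with $n_i\ge1$ to the $\bF'$-schemes.
\end{proposition}

\begin{proof}
For each $d\ge0$ choose $N_d$ such that
\begin{equation}\label{long}
c_w\le c(1+2^{-d})\quad\text{for every word $w$ of $\bF$ with }n_w\ge N_d .
\end{equation}

\emph{Step 1: expansion.} Call the inner nodes of the given scheme \emph{old}. Let $v$ be old and $n=n_{i(v)}$. The cell of a child of $v$ has some order $j\le n$, and its left endpoint can be written as $\ga^n\si_0+\dots+\ga^j\si_{n-j}$ with all $\si_l<\ga$. Since the cells are disjoint, none of the strings $(\si_0,\dots,\si_{n-j})$ extends another. Replace the edges leaving $v$ by the tree of initial parts of these strings. Every node other than the root now has a \emph{digit} below $\ga$, namely the last term of its string, and the digits of siblings decrease.

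The node $v$ and the nodes just inserted form the \emph{segment} of $v$. A branch from $v$ to an old child crosses $n+1$ levels of this segment. As $n\ge1$, the parent of an old node is an inserted node.

\emph{Step 2: erasing and marking.} We process the inner nodes from the root downwards. We write $|z|$ for the depth of $z$ when it is processed, which is also its final depth. The root is \emph{marked}. Each marked node $u$ will receive an integer $m(u)\ge1$, and the inner nodes which end up $m(u)$ levels below $u$ will be marked. At a node $z$ we do the following, in this order.

(a) Suppose that $z$ has old children, and let $u$ be the last marked node strictly above $z$. Using $c^+\le c$ and \eqref{vanish}, choose $\de<\ga$ such that every $i\in I(\de)$ satisfies
\begin{equation}\label{keep}
c_i/\theta\le c(1+2^{-|z|}),\qquad\text{and}\qquad c_i/\theta\le1\ \text{ if }n_i\le m(u).
\end{equation}
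Erase each old child $v$ of $z$ with $i(v)\notin I(\de)$, and attach its children to $z$. If $v$ had digit $\si$, its children had digits $\si_0<\de$, and they receive the digits $\de\si+\si_0$. A child of $z$ which is not erased changes its digit from $\si$ to $\de\si$. Digits remain decreasing and below $\ga$.

(b) Suppose that $z$ is marked and lies in the segment of $v$. Let $\de'$ be the successor of the digit of the first child of $z$. We choose data from $\bF'$ in one of two ways:
\begin{itemize}
\item a word $w$, in which case $m(z)=n'_w$ and $\psi_z=c'_w$;
\item a label $i\in I'(\de')$, in which case $m(z)=n_i'+1$ and $\psi_z=c_i'/\theta$.
\end{itemize}
We require that
\begin{equation}\label{mark}
m(z)>n_{i(v)}+N_{|z|},\qquad \psi_z\ge c(1-2^{-|z|-1}).
\end{equation}
If $c=(c')^-$, this can be achieved in the first way. If $c=(c')^+$, it can be achieved in the second way; here $n_i'$ can be taken arbitrarily large by \eqref{vanish} and because $c>0$.

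\emph{Step 3: the new scheme.} Let $z$ be an inner node and $i$ a label of $\bF'$. Suppose that either $m=n'_i\ge1$, or $m=n_i'+1$ and $i\in I'(\de')$ with $\de'$ as in (b). We can then compress the $m$ levels below $z$ into one operation with label $i$. The new children of $z$ are its descendants at relative depth $e=m$ and the leaves at relative depth $e<m$. A child reached through the digits $\si_1,\dots,\si_e$ receives the cell of order $m-e$ with left endpoint $\ga^{m-1}\si_1+\dots+\ga^{m-e}\si_e$. These cells decrease and lie in $[0,\iota_i')$. The corresponding factor in the coefficients is $\theta^e\,\theta_i'/\theta^m$.

Perform this compression at every marked node, letter after letter if a word was chosen. We obtain an $\bF'$-scheme. We make all choices in Step 2 by fixed functions of the parameters involved. They then depend only on the branch and on first children of its nodes, so (T1) holds.

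\emph{Step 4: coefficients.} Fix a leaf $k$, and let $M$ be the number of marked nodes above it. In what follows $C_1,C_2,C_3$ depend only on $\theta$ and $c$. The last word on the branch may be used only in part, but the omitted factors $c_i'$ are at most $1$. By \eqref{mark}, the new coefficient is thus at least
\[
\theta^{|k|}\prod_{u\prec k,\ u\text{ marked}}\psi_u\ \ge\ C_1^{-1}\theta^{|k|}c^M .
\]
The old coefficient is $\theta^{|k|}\prod_v\phi_v$. Here $v$ runs over the ancestors of $k$ in the original scheme, with $\phi_v=c_{i(v)}$ if $v$ was erased and $\phi_v=c_{i(v)}/\theta$ otherwise. The root contributes at most $1/\theta$. If $v$ is any other surviving old node, with parent $z$, then $\phi_v\le c(1+2^{-|z|})$ by \eqref{keep}. These parents have distinct depths, so the product of the factors $1+2^{-|z|}$ is uniformly bounded.

\noindent\textsc{Case 1.} $c\le1$. Up to a bounded factor, we may omit the root and replace $\phi_v$ by $c$ for the other surviving old nodes. All factors are then at most $1$. For consecutive marked nodes $u\prec u'$ on the branch, consider the segments after that of $u$, up to and including that of $u'$. This gives $M-1$ disjoint groups of old nodes. By \eqref{mark}, the segments of the group following $u$ cover at least $N_{|u|}$ levels. If a member of the group survives, the product over the group is at most $c$. Otherwise its labels form a word $w$ with $n_w\ge N_{|u|}$, and the product is $c_w\le c(1+2^{-|u|})$ by \eqref{long}. Hence $\prod\phi_v\le C_2c^{M-1}$.

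\noindent\textsc{Case 2.} $c>1$. Let $v_1\prec\dots\prec v_p$ be the old nodes on the branch, other than the root, with $\phi_v>1$. None of them was erased. Let $z_l$ be the parent of $v_l$, and $u_l$ the last marked node strictly above $z_l$. By \eqref{keep}, $n_{i(v_l)}>m(u_l)$. So for $l<p$,
\[
|z_l|\le|u_l|+m(u_l)<|z_l|+n_{i(v_l)}<|z_{l+1}| .
\]
The branch therefore has a marked node with depth in each interval $[|z_l|,|z_{l+1}|)$. Hence $p\le M+1$ and $\prod\phi_v\le C_3c^{M+1}$.

In both cases (T2) follows.
\end{proof}

\section{Flat block sequences of $T[\bF]$}

We show that the norm on a sparse flat sequence is computed by schemes, up to a constant. Throughout this section $\zeta=\ga$.

\begin{proposition}\label{lower}
Let $\bx$ be $(D,\Phi)$-sparse, with $L_j(\bx)\ge\theta^{-j}$ for all $j\ge0$. The coefficients of every $\Phi(D)$-bounded $\bF$-scheme satisfy
\[
\sum_kg(k)|a_k|\le2\Big\|\sum_ka_kx_k\Big\|\qquad(a\in c_{00}).
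\]
\end{proposition}

\begin{proof}
For a node $v$ let $z_v$ be the sum of $a_kx_k$ over the leaves $k\succeq v$. Let $v$ be inner, and let $k_1<\dots<k_d$ be the least leaves of its children. Apply Lemma \ref{pack} to $\F_{i(v)}$, with $m_{l-1}=q_{k_l-1}$ and with the cells of the children as intervals. By Lemma \ref{cut}(c), an inner child $u$ contributes at least $\|z_u\|$ to $\|z_v\|_{\F_{i(v)}}$. A leaf $k$ of order $j$ contributes at least $(\theta^{-j}-2^{-k})|a_k|\ge\theta^{-j}|a_k|/2$. Since $\|z_v\|\ge\theta_{i(v)}\|z_v\|_{\F_{i(v)}}$, the result follows by induction towards the root and unconditionality.
\end{proof}

\begin{proposition}\label{upper}
There is a rule $\Phi_0$ with the following property. Let $\bx$ be $(D,\Phi)$-sparse for some rule $\Phi$, with $U_j(\bx)\le A\theta^{-j}$ for all $j\ge0$. Then
\[
\Big\|\sum_ka_kx_k\Big\|\le(A+1)\Big(2\|a\|_\infty+\sup\sum_kg(k)|a_k|\Big),
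\]
where the supremum is over the $\Phi_0(D)$-bounded schemes with sizes $h(\iota_i)+3$.
\end{proposition}

\begin{proof}
Notice that $\|x_k\|\le A+1$. Let $f$ be a functional with tree analysis $(f_v)$, and put $\pi(v)=\prod_{u\prec v}\theta_{i(u)}$. If $\supp x_k$ meets $\supp f$, let $v(k)$ be the deepest node with $\supp f\cap\supp x_k\con\supp f_{v(k)}$. Then $f(x_k)=\pi(v(k))f_{v(k)}(x_k)$.

Discard $k$ if $\pi(v(k))<2^{-k}$, or if $v(k)$ is not terminal and $\theta_{i(v(k))}\|x_k\|_1<2^{-k}$. The discarded indices contribute at most $(A+1)\|a\|_\infty$ to $|f(\sum a_kx_k)|$. Let $K$ be the set of remaining indices. For each node $v$, the set $K_v=\{k\in K:v\preceq v(k)\}$ is an interval of $K$. Call $k\in K$ \emph{leading} if $k=\min K_{v(k)}$. This is always the case when $v(k)$ is terminal.

\emph{The tree.} Attach each non-leading $k$ as a leaf to $v(k)$. Attach each leading $k$ as a leaf to the parent of $v(k)$. If $v(k)$ is the root, drop this leading index instead, at a cost of at most $(A+1)\|a\|_\infty$. Delete all original nodes with no new leaf below them. We may assume that some leaf remains. Since the sets $K_v$ are intervals, we obtain an ordered tree with increasing leaves, and we keep the labels of its inner nodes.

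We claim that $i(v)\in D_k$ whenever the leaf $k$ is below $v$. If $v\prec v(k)$, then $\theta_{i(v)}\ge\pi(v(k))\ge2^{-k}$. If $v=v(k)$, then $l=\min K_v<k$, and either $\theta_{i(v)}\ge2^{-l}$ or $\theta_{i(v)}\|x_l\|_1\ge2^{-l}$. In all cases (S1) proves the claim. Also, the depth of $k$ is bounded in terms of $k$ and $\bar\theta$, because $\pi(v(k))\ge2^{-k}$.

\emph{The cells.} Fix an inner node $v$ of the new tree and put $i=i(v)$. Let $t\in\F_i$ interpolate the supports of its original children, and put $\rho_k=r_i(t\cap[1,q_{k-1}])$. Let $k_1<\dots<k_d$ be the least leaves of its new children. We call $\rho_{k_l}$ the \emph{rank} of the $l$th child. Ranks are nonincreasing, and $\rho_{k_l}\in D_{k_l}$ by (S2).

At most three children have the same rank. Indeed, suppose that $\rho_{k_l}=\rho_{k_{l'}}$ with $l<l'$. By Lemma \ref{cut}(b), the vectors $x_{k_l},\dots,x_{k_{l'-1}}$ meet the support of only one original child $u$, the same for all of them. So their indices lie in $K_u$. But $K_u$ gives rise to at most two new children of $v$, namely a leading leaf and $u$ itself. Thus $l'-l\le2$.

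To the children of rank $\rho$ which are inner nodes or leading leaves, assign decreasing singletons in $[h(\rho),h(\rho)+3)$.

Now let $k$ be a non-leading leaf attached to $v$, and write $\rho=\rho_k$ and $\rho'=\rho_{k+1}$. The support of $x_k$ meets two original children, so $t$ meets $[p_k,q_k]$. Hence $\rho'<\rho$, and $k$ is the last child of its rank. Let $e$ be the largest exponent at which the normal forms of $\rho$ and $\rho'$ differ. Write the sum of the terms of $\rho$ with exponents at least $e$ as $\be+\om^e$, where $\be$ has no term with exponent below $e$. Then $\rho'<\be+\om^e$, so $h(\rho')<h(\be)+\om^e$ and
\[
h(\rho')+3\le h(\be)+\om^e3<h(\be)+\om^e4\le h(\rho).
\]
Let $j$ satisfy $\ga^j\le\om^e<\ga^{j+1}$. Give $k$ the cell of order $j$ with left endpoint $h(\be)+\om^e3$. It is contained in $[h(\rho')+3,h(\rho))$, and all later children have rank at most $\rho'$.

The cells of the children of $v$ therefore decrease and lie below $h(\iota_i)+3$. The cell of a child belongs to a finite set determined by its rank. So we have a $\Phi_0(D)$-bounded scheme, for a rule $\Phi_0$ independent of $\bx$, $D$, $\Phi$ and $f$.

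\emph{The coefficients.} If $k$ is leading, then $g(k)=\pi(v(k))$ and $|f(x_k)|\le(A+1)g(k)$. If $k$ is not leading, then in the notation above $[\rho]_{j+1}=[\rho']_{j+1}$. By Lemma \ref{cut}(a),
\[
|f(x_k)|\le\pi(v)\theta_i|x_k|_t\le(A+1)\pi(v)\theta_i\theta^{-j}=(A+1)g(k).\qedhere
\]
\end{proof}

\begin{theorem}\label{equiv}
Suppose that either

\noindent (a) $I=I'$, and $\iota_i=\iota_i'$ and $\theta_i=\theta_i'$ for all $i$, or

\noindent (b) $(\ga,\theta,c)=(\ga',\theta',c')$ and $c>0$.

\noindent Then for all flat sequences $\bx$ of $X$ and $\bx'$ of $X'$ there is an infinite set $M$ such that $(x_k)_{k\in M}$ and $(x_k')_{k\in M}$ are equivalent.
\end{theorem}

\begin{proof}
By scaling we may assume that $L_j(\bx')\ge\theta^{-j}$ for all $j$. Lemma \ref{reduce}, followed in case (b) by Proposition \ref{convert}, transforms the schemes with sizes $h(\iota_i)+3$ into $\bF'$-schemes. Let $\Psi$ be the rule associated by \eqref{control} with this transformation and $\Phi_0$. Pass to a common subsequence on which both sequences are $(D,\Psi)$-sparse for the same scale $D$. Since $\|x'_k\|\ge1/2$, Propositions \ref{upper} and \ref{lower} give
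\[
\Big\|\sum a_kx_k\Big\|\le C\Big\|\sum a_kx_k'\Big\|
\]
on this subsequence. Exchanging the roles of the two spaces gives the reverse inequality on a further subsequence.
\end{proof}

Every subspace of $X$ contains an isomorphic copy of a block subspace. Theorems \ref{exist} and \ref{equiv}(a) therefore give the following.

\begin{corollary}
For every system $\bF$ the space $T[\bF]$ is quasiminimal. Up to mutual saturation it depends only on the sequence $(\iota(\F_i),\theta_i)_{i\in I}$.\qed
\end{corollary}

\subsection{Incomparability}
If $X$ and $X'$ have isomorphic subspaces, the usual perturbation argument provides equivalent seminormalized block sequences in them. This has the following numerical consequences.

\begin{proposition}\label{necessary}
Suppose that $X$ and $X'$ are not totally incomparable. Then the two systems have the same type and $(\ga,\theta,c)=(\ga',\theta',c')$. In the successor type, moreover:

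\noindent (a) $b_n/b_n'$ is bounded and bounded away from zero.

\noindent (b) If $b_{n+1}/b_n\to1$ and $b'_{n+1}/b'_n\to1$, then $b_n/b_n'\to1$.
\end{proposition}

\begin{proof}
By Theorem \ref{exist}, the type, $\ga$ and $\theta$ agree, and there are equivalent flat sequences $\bx$ and $\bx'$. We may assume that the type is successor. Average both sequences with the same coefficients. By Corollary \ref{exact}, $\nu_n$ and $\nu'_n$ agree up to constant factors with $\theta^nb_n$ and $\theta^nb_n'$ respectively. This proves (a).

For (b), suppose that $b_n'\ge\lambda b_n$ for some $\lambda>1$ and infinitely many $n$. Let $U_j(\bx)\le A\theta^{-j}$ and $L_j(\bx')\ge a\theta^{-j}$ for all $j\geq0$. Divide the $n$th averages of both sequences by $\theta^nb_n$. By Corollary \ref{exact}, the resulting sequences satisfy
\[
U_j\le A\theta^{-j}\,\frac{b_{n-j}}{b_n}\ \text{ in }X,\qquad L_j\ge a\theta^{-j}\,\frac{b'_{n-j}}{b_n}\ \text{ in }X'.
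\]
Diagonalize along those $n$. We obtain stable block sequences of $\bx$ and $\bx'$, with the same coefficients, satisfying $U_j\le A\theta^{-j}$ and $L_j\ge\lambda a\theta^{-j}$ respectively. This step can be repeated. After $d$ steps the limits of the norms are at most $A$ in $X$ and at least $\lambda^da$ in $X'$. For large $d$ this contradicts the equivalence of $\bx$ and $\bx'$. So $\limsup b'_n/b_n\le1$, and (b) follows by symmetry.

Finally, by (a) the limits $c$ and $c'$ are both zero or both positive. In the second case (b) applies and gives $c=c'$.
\end{proof}

\subsection{Main result}
We can now prove the theorem of the introduction. The existence of flat sequences is part of Theorem \ref{exist}.

\begin{theorem}[Classification theorem]\label{main}
For any two systems, conditions (1), (2) and (3) of the introduction are equivalent, and they imply (4). If $c'>0$, all four conditions are equivalent.
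\end{theorem}

\begin{proof}
Assume (1), and let $\bx$ and $\bx'$ be flat. By Theorem \ref{exist} there are equivalent flat sequences $\by$ of $X$ and $\by'$ of $X'$. By Theorem \ref{equiv}(a), applied within $X$, the sequences $\bx$ and $\by$ are equivalent along an infinite set $M_0$. By the same result within $X'$, the sequences $\bx'$ and $\by'$ are equivalent along an infinite $M\con M_0$. This gives (3).

Since every block subspace contains a flat sequence, (3) implies (2). Clearly (2) implies (1). Proposition \ref{necessary} shows that (1) implies (4), and if $c'>0$ then (4) implies (3) by Theorem \ref{equiv}(b).
\end{proof}

\begin{corollary}\label{tsirelson}
Let $\bF$ be a system, let $0<\eta<1$, and let $\mc G$ be a compact hereditary family with $\ga_0^n\le\iota(\mc G)<\ga_0^{n+1}$, where $\ga_0$ is principal and $n\ge1$. If $(\ga,\theta,c)=(\ga_0,\eta^{1/n},1)$, then $T[\bF]$ and $T(\mc G,\eta)$ are mutually saturated. Otherwise they are totally incomparable.\qed
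\end{corollary}

We always have $c\le1/\theta$, and $c=0$ when $\theta=1$. Conversely, let $\ga$ be a countable principal ordinal, $0<\theta<1$ and $0<c\le1/\theta$. Choose $1\le\de_n<\ga$ increasing to $\ga$. Families of indices $\ga^n\de_n$ with weights $c\theta^{n+1}$, $n\ge1$, form a system with $c^+=c$ and $c^-=c\theta$. Its invariants are $(\ga,\theta,c)$, which proves (f) of the introduction.

The situation for $c=0$ is different, already for the Schreier families. If $(\theta_n)$ is a nonincreasing supermultiplicative null sequence with $\theta_n^{1/n}\to1$, the system $(\mc S_n,\theta_n)_n$ has invariants $(\om,1,0)$ and $b_n=\theta_n$. By Proposition \ref{necessary}(b), the spaces $T[(\mc S_n,t/(n+1))_n]$, $0<t\le1$, are pairwise totally incomparable. Adding more real invariants cannot remedy this.

\begin{proposition}\label{nonsmooth}
There is no Borel map from the null sequences $(\theta_n)\in(0,1)^\N$ to a Polish space which takes equal values at two sequences exactly when the corresponding spaces $T[(\mc S_n,\theta_n)_n]$ are mutually saturated.
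\end{proposition}

\begin{proof}
For $A\con\N$ let $\varphi_A:[1,\infty)\to[0,1]$ be the piecewise linear extension of the characteristic function of $A$, and put
\[
\theta_n^A=\frac{2^{-1-\varphi_A(\log_2(n+1))}}{n+1}.
\]
Since $\varphi_A$ is $1$-Lipschitz, this sequence is nonincreasing and $\theta^A_{n+1}/\theta^A_n\to1$. It lies between $1/(4n+4)$ and $1/(2n+2)$, so it is supermultiplicative. If $A\triangle B$ is infinite, then $\theta_n^A/\theta_n^B\not\to1$, and the two spaces are totally incomparable by Proposition \ref{necessary}(b).

If $A\triangle B$ is finite, choose $m\geq1$ with $\theta^A_n=\theta^B_n$ for $n>m$. Let $\|\cdot\|_A$ and $\|\cdot\|_B$ be the two norms. Let $Q_j(x)$ be the supremum of $\sum\|E_lx\|_B$ over $\mc S_j$-admissible sequences, so that $Q_0=\|\cdot\|_B$. Since $\mc S_j\otimes\mc S_n=\mc S_{j+n}$, we have $\theta^B_nQ_{n+j}\le Q_j$, and $\sum_lQ_j(E_lx)\le Q_{j+n}(x)$ for $\mc S_n$-admissible $(E_l)$. With $\theta_0^A=1$, we claim that
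\[
\theta^A_j\|x\|_A\le Q_{m-j}(x)\qquad(0\le j\le m).
\]
We use induction on the size of $\supp x$. The claim is clear if $\|x\|_A=\|x\|_\infty$. Otherwise $\|x\|_A=\theta_n^A\sum\|E_lx\|_A$ for an $\mc S_n$-admissible sequence, and each $E_lx$ has smaller support. Thus $\theta^A_j\|x\|_A\le\theta^A_{j+n}\sum\|E_lx\|_A$. If $j+n\le m$, this is at most $\sum Q_{m-j-n}(E_lx)\le Q_{m-j}(x)$. If $j+n>m$, it is at most $\theta^B_{j+n}Q_{m+n}(x)\le Q_{m-j}(x)$. The claim follows, and for $j=0$ it gives $\|x\|_A\le\|x\|_B/\theta_m^B$. By symmetry the norms are equivalent.

Composing a map as in the statement with the continuous map $A\mapsto(\theta_n^A)$ would give a Borel function on $2^\N$ whose fibers are the classes modulo finite sets. By the zero--one law it would be constant almost everywhere. This is impossible, since these classes are countable.
\end{proof}

\begin{remark}\mbox{}

\noindent 1. For a finite system, \cite{LM} proves that \emph{every} normalized block sequence has a subsequence equivalent to a subsequence of the basis of $T(\mc S_{\om^\alpha},\theta)$. For infinite systems this can fail even when $c=1$, so some restriction such as flatness is needed in (3). Take the families $\mc S_{m_j}$ with weights $(1-1/j)2^{-m_j}$, $j\ge2$, where $m_2=1$ and $m_{j+1}=2j^2m_j$. The invariants are $(\om,1/2,1)$. Let $n=j^2m_j$. A product of weights whose orders add up to at least $n$ is at most $2^{-n}\max\{e^{-j},2^{-n}\}$. Hence the coordinates at which a norming functional exceeds this bound form a set in $\mc S_{n-1}$. By Lemma \ref{ptak}, every subsequence of the basis has convex combinations, indexed by sets in $\mc S_n$, of norm $o(2^{-n})$ as $j\to\infty$. The same combinations of a normalized block sequence of $T(\mc S_1,1/2)$ have norm at least $2^{-n}$.

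\noindent 2. A family of infinite index is needed in Lemma \ref{reduce}. Our results do not cover infinite sequences of families all of which have finite index.
\end{remark}

\end{document}
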